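# Universality of the corrupted sensing phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foygel and Mackey showed that a structured signal and a structured corruption can be separated from about $D_1+D_2$ Gaussian measurements, where $D_1,D_2$ are the statistical dimensions of the two descent cones. For sub-Gaussian matrices, the best general bound loses an unspecified constant factor. We prove that the sharp threshold $D_1+D_2$ holds for all matrices with independent sub-Gaussian entries and all convex regularizers, under an incoherence condition that cannot be dropped. Recovery is stable, holds for constrained and penalized programs, and allows the signal dimension to be exponential in the number of measurements. We also obtain Gordon's escape theorem, with its sharp constant, for sub-Gaussian matrices in this range.

## 1. Setting and previous results

Throughout, $X$ is an $n\times p$ matrix whose entries are independent, with mean $0$, variance $1$ and sub-Gaussian norm at most $K$. They need not be symmetric or identically distributed. Put $\Phi=X/\sqrt n$ and write $|\cdot|$ for the Euclidean norm. We observe
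$$y=\Phi x^\star+v^\star+z,\qquad |z|\le\delta .$$
The vectors $x^\star,v^\star$ are fixed, and $z$ may depend on $\Phi$. For convex $f_1:\mathbb R^p\to\mathbb R$ and $f_2:\mathbb R^n\to\mathbb R$, consider the following programs, each subject to $|y-\Phi x-v|\le\delta$.

- **(C)** Minimize $f_1(x)$ subject to $f_2(v)\le f_2(v^\star)$, or minimize $f_2(v)$ subject to $f_1(x)\le f_1(x^\star)$.
- **(P)** Minimize $f_1(x)+\lambda f_2(v)$.

The letters $g,g'$ denote independent standard Gaussian vectors. For a set $A$, let $h_A(x)=\sup_{a\in A}\langle a,x\rangle$ and $w(A)=\mathbb E h_A(g)$. For a closed convex set $S$ with metric projection $\Pi_S$, let
$$\eta(S)^2=\mathbb E|g-\Pi_Sg|^2,\qquad m(S)=\mathbb E\,\Pi_Sg .$$
Let $T_1,T_2$ be the descent cones of $f_1$ at $x^\star$ and of $f_2$ at $v^\star$, and let $N_1,N_2$ be their polars. Then $D_i=\eta(N_i)^2$ is the Gaussian squared complexity of [1], also called the statistical dimension.

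**Gaussian matrices.** Foygel and Mackey [1] proved stable recovery by (C) when $\sqrt n$ exceeds $\sqrt{D_1+D_2}$. For (P) they required $\sqrt n$ to exceed $2\eta_1+\eta_2$, where $\eta_1=\eta(t_1\partial f_1(x^\star))$ and $\eta_2=\eta(t_2\partial f_2(v^\star))$. They suggested that $n\approx\eta_1^2+\eta_2^2$ is nearly the right threshold, and asked about non-Gaussian matrices. Zhang, Liu and Lei [2] proved the converse for (C). Sun, Cui and Liu [3] located the noiseless transitions of both programs.

**Sub-Gaussian matrices.** The best general result I know is due to Chen and Liu [4]. They prove stable recovery when $n\ge CK^4(D_1+D_2)$ for (C), and when $n\ge CK^4(\eta_1^2+\eta_2^2)$ for (P). The constant $C$ is unspecified.

**Universality.** Oymak and Tropp [5] proved that the threshold for uncorrupted sensing is universal up to an error $o(p)$, which is informative when $D_1\asymp p$. Their applications include demixing with two random matrices and decoding an unstructured message. They ask how fast the sparsity ratio can vanish before universality fails for $\ell_1$ minimization. Han and Shen [6] proved min–max comparisons under $\ell_\infty$ constraints, also for $p\asymp n$. For uncorrupted $\ell_1$ recovery with $p\gg n$, explicit bounds of order $s\log p$ are known [7].

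## 2. New results

Write $B_2,B_\infty$ for the unit balls. The constants $c,C>0$ depend only on $K$.

**Definition.** A pair of closed convex sets $S_1\subset\mathbb R^p$, $S_2\subset\mathbb R^n$ is *$\rho$-incoherent* if, for some $L\ge1$,
$$\operatorname{dist}\big(m(S_2),LB_\infty\big)\le\rho\sqrt n,\qquad L\Big(\|m(S_1)\|_\infty+\sqrt{\log(ep)}\Big)\le\rho\sqrt n .$$

**Theorem 1.** Let $0<\gamma<1$ and $\rho=c\gamma^{26}$.

**(a)** Suppose that $D_1+D_2\le(1-\gamma)n$ and that $(N_1,N_2)$ is $\rho$-incoherent. With probability at least $1-Ce^{-c\gamma^4n}$, for all $|z|\le\delta$, every solution of (C) satisfies
$$|\hat x-x^\star|+|\hat v-v^\star|\le C\,\frac{\sqrt{\log(2/\gamma)}}{\gamma}\,\delta .$$

**(b)** Let $t_1,t_2>0$, $S_1=t_1\partial f_1(x^\star)$ and $S_2=t_2\partial f_2(v^\star)$. Suppose that $\eta(S_1)^2+\eta(S_2)^2\le(1-\gamma)n$ and that $(S_1,S_2)$ is $\rho$-incoherent. Then the conclusion of (a) holds for (P) with
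$$\lambda=\frac{t_2}{t_1}\cdot\frac{\sqrt n}{r},\qquad r^2=\mathbb E|\Pi_{S_2}g|^2 .$$

**(c)** Let $\ell=\log(e+p/n)$. Suppose that $x^\star$ does not minimize $f_1$, that $D_1+D_2\ge(1+\gamma)n$, and that $(N_1,N_2)$ is $\rho\ell^{-13/2}$-incoherent. With probability at least $1-Ce^{-c\gamma^4n/\ell}$, there is a pair $(x,v)$ with
$$\Phi x+v=\Phi x^\star+v^\star,\qquad f_1(x)<f_1(x^\star),\qquad f_2(v)\le f_2(v^\star).$$
Thus, even when $\delta=0$, the true pair is not the unique solution of (C), or of (P) for any $\lambda\ge0$.

For weakly decomposable norms, the optimal $t_i$ give $\eta(S_i)\le\sqrt{D_i}+O(1)$ [1, Proposition 1]. In that case (c) shows that (b) is sharp as well as (a).

**Theorem 2.** Let $0<\varepsilon<1$, $\log(ep)\le\varepsilon^{22}n$, and let $T\subset B_2^p$ be arbitrary. With probability at least $1-Ce^{-c\varepsilon^2n}$,
$$|Xa|\ge\sqrt n\,|a|-w(T)-C\varepsilon\sqrt n\qquad\text{for all }a\in T .$$

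**Corollary 3.** Let $f_1,f_2$ be $\ell_1$ norms, let $x^\star\ne0$, and let $v^\star$ be arbitrary. There is $c'=c'(\gamma,K)>0$ such that the incoherence hypothesis of (a) holds when $\log(ep)\le c'n$, and that of (c) holds when $\log(ep)\le c'n^{1/15}$.

For example, let $x^\star$ be $s$-sparse, with $s\to\infty$ and $s/p\to0$ at any rate. Without corruption, $(2+o(1))s\log(p/s)$ sub-Gaussian measurements suffice. If a fixed fraction $\varphi<1$ is corrupted, then $(\pi+o(1))s\log(p/s)/(1-\varphi)^2$ suffice, by the bounds on $D_i$ in [1]. The case $v^\star=0$ also gives a partial answer to the question of Oymak and Tropp.

Section 7 shows that (a) is false without incoherence, and that the range $\log p\le c'n$ is optimal up to the constant.

**Scope.** The exponents above are not optimized. For Gaussian matrices, [1–3] give a narrower transition window and need no incoherence. The result of [4] allows dependence within rows. What is new here is the sharp threshold for non-Gaussian matrices, including when $p\gg n$.

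**Method.** Soft maxima and moment-matching interpolation are standard [5, 6, 8], and the separation of large from small coordinates follows [5]. The main new step removes the dependence on $p$. Logistic smoothing bounds the third derivatives of a convex function by its second derivatives. The resulting interpolation error is then cancelled by adding a little Gaussian noise.

## 3. Conventions and tools

In Sections 4–6, $0<\varepsilon\le\varepsilon_0(K)$ is small, and $\alpha,\theta$ satisfy
$$\alpha\sqrt n\ge\varepsilon^{-2},\qquad \theta\sqrt n\ge\varepsilon^{-2}\sqrt{\log(ep)},\qquad \alpha\theta\sqrt n\le\varepsilon^7. \tag{1}$$
These imply $\sqrt n\ge\varepsilon^{-11}$ and $\alpha\sqrt{\log(ep)}\le\varepsilon^9$.

An event is *likely* if its probability is at least $1-Ce^{-c\varepsilon^2n}$. For small $\varepsilon_0$, an intersection of $e^{\varepsilon^3n}$ likely events with common constants is likely. The letter $G$ denotes a standard Gaussian matrix.

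We use four known facts.

**(F1) Concentration [9].** If $F$ is 1-Lipschitz, then $\mathbb Ee^{\mu(F(g)-\mathbb EF(g))}\le e^{\mu^2/2}$ for all real $\mu$. In particular, $\operatorname{Var}F(g)\le1$.

**(F2) Sudakov's inequality [9].** A bounded set $A$ is a union of at most $\exp(Cw(A)^2/\varepsilon^2)$ sets of diameter at most $\varepsilon$.

**(F3) Gordon's inequality [10].** For compact sets $E,V$ and fixed $y,t$,
$$\mathbb P\Big(\min_{x\in E}h_V(Gx+y)<t\Big)\le2\,\mathbb P\Big(\min_{x\in E}\max_{v\in V}\big\{\langle v,y+|x|g'\rangle+|v|\langle g,x\rangle\big\}\le t\Big).$$

**(F4) Matrix deviation [11].** If $A\subset B_2^p$, then $\sup_{a\in A}|Xa|\le C(\sqrt n+w(A))$ with probability at least $1-e^{-n}$.

## 4. A comparison theorem

**Proposition 4.** Let $A\subset B_2^p\cap\theta B_\infty$ with $w(A)\le3\sqrt n$. Let $(k,l)$ range over a product set of size at most $\exp(Cn/\varepsilon^2)$. For each pair, let $u_{kl}\in B_2^n\cap\alpha B_\infty$ and
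$$\phi_{kl}(z)=\sup_{a\in A_{kl}}\{\langle a,z\rangle+b_{kl}(a)\},$$
where $\emptyset\ne A_{kl}\subset A$ and $b_{kl}$ is bounded. For an $n\times p$ matrix $M$, put
$$F(M)=\max_k\min_l\phi_{kl}(M^\top u_{kl}).$$
Then it is likely that $|F(X)-\mathbb EF(G)|\le C\varepsilon\sqrt n$.

*Proof.* Write $\iota=(k,l)$, and set
$$\sigma=\varepsilon/\sqrt{\log(ep)},\qquad \beta=\varepsilon^{-3}\sqrt n .$$
By (1), $\alpha/\sigma\le\varepsilon^4$ and $\beta\alpha\theta\le\varepsilon^4$.

**Step 1: logistic smoothing.** Let $\zeta\in\mathbb R^p$ have independent coordinates with density $1/(4\cosh^2(x/2))$. Define
$$\psi_\iota(z)=\mathbb E\,\phi_\iota(z+\sigma\zeta),\qquad P_{\iota j}(z)=\mathbb E\,(\partial_j\phi_\iota)^2(z+\sigma\zeta).$$
Each $\psi_\iota$ is smooth and convex, and its derivatives of each positive order are bounded. Almost everywhere, $\nabla\phi_\iota$ lies in the closed convex hull of $A$. Hence
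$$|\partial_j\psi_\iota|\le\theta,\qquad(\partial_j\psi_\iota)^2\le P_{\iota j},\qquad\sum_jP_{\iota j}\le1. \tag{2}$$

The logarithm of the logistic density is 1-Lipschitz. So the smoothing of any nonnegative function changes by a factor at most $e^{|x|/\sigma}$ when $z_j$ is shifted by $x$. Apply this to $(\partial_j\phi_\iota)^2$ and to the second difference quotients of $\phi_\iota$, which are nonnegative by convexity. Passing to the limit, both $P_{\iota j}$ and $\partial_j^2\psi_\iota$ have this *shift property*. In particular,
$$|\partial_j^3\psi_\iota|\le\sigma^{-1}\partial_j^2\psi_\iota. \tag{3}$$

To bound the smoothing error, write $\zeta_j$ as the quantile transform of $g_j$. This transform is odd and satisfies $|\zeta_j|\le C|g_j|(1+|g_j|)$. Condition on the $|g_j|$, apply the contraction principle to the signs, and then use Cauchy–Schwarz:
$$\mathbb Eh_A(\zeta)\le C\,\mathbb E\big[(1+\|g\|_\infty)h_A(g)\big]\le C\sqrt{n\log(ep)} .$$
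Therefore $0\le\psi_\iota-\phi_\iota\le\sigma\mathbb Eh_A(\zeta)\le C\varepsilon\sqrt n$.

**Step 2: a soft max–min.** Let
$$H(Z)=\frac1\beta\log\sum_k\Big(\sum_le^{-\beta Z_{kl}}\Big)^{-1}.$$
Then $|H(Z)-\max_k\min_lZ_{kl}|\le C\varepsilon\sqrt n$. The gradient of $H$ is the probability vector $\pi_{kl}=p_kq_{kl}$, where
$$q_{kl}=\frac{e^{-\beta Z_{kl}}}{\sum_{l'}e^{-\beta Z_{kl'}}},\qquad p_k\propto\Big(\sum_le^{-\beta Z_{kl}}\Big)^{-1}.$$
Write $\pi(v)=\sum\pi_\iota v_\iota$ and $\bar v_k=\sum_lq_{kl}v_{kl}$. In direction $v$, the derivative of $\log p_k$ is $\beta(\bar v_k-\pi(v))$, and that of $\log q_{kl}$ is $\beta(\bar v_k-v_{kl})$. Each is at most $2\beta\|v\|_\infty$ in absolute value, and
$$D^2H[v,v]=\beta\Big(2\sum_kp_k\bar v_k^2-\pi(v)^2-\pi(v^2)\Big).$$
Differentiating the weights once more and using Jensen's inequality gives
$$\begin{aligned}
|D^2H[v,v]|&\le4\beta\,\pi(v^2),\\
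|D^2H[v,v']|&\le4\beta\|v\|_\infty\pi(|v'|),\\
|D^3H[v,v,v]|&\le32\beta^2\|v\|_\infty\pi(v^2).
\end{aligned}\tag{4}$$

For $z\in\mathbb R^p$ and $\mu=\pm\varepsilon\sqrt n$, define
$$Z_\iota=\psi_\iota(M^\top u_\iota+z),\qquad\tilde F(M,z)=H(Z),\qquad W=e^{\mu\tilde F}.$$
With $\|z\|_A=\sup_{a\in A}|\langle a,z\rangle|$, we have
$$|\tilde F(M,z)-F(M)|\le C\varepsilon\sqrt n+\|z\|_A. \tag{5}$$

**Step 3: derivatives.** Evaluate each function indexed by $\iota$ at $M^\top u_\iota+z$, and put
$$Q_{ij}=\sum_\iota\pi_\iota u_{\iota,i}^2\big(\partial_j^2\psi_\iota+\beta P_{\iota j}\big),\qquad\Lambda=\sum_\iota\pi_\iota\,\Delta\psi_\iota\ge0 .$$
By (2), $\sum_{ij}Q_{ij}\le\Lambda+\beta$.

Let primes denote derivatives in the entry $M_{ij}$. By (2) and (3),
$$|Z_\iota'|\le\alpha\theta,\qquad Z_\iota''\ge0,\qquad|Z_\iota'''|\le\varepsilon^4Z_\iota'',\qquad\pi(Z'')+\beta\pi(Z'^2)\le Q_{ij}.$$
The chain rule and (4) give
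$$|\tilde F'|\le\alpha\theta,\qquad\tilde F'^2\le Q_{ij}/\beta,\qquad|\tilde F''|\le4Q_{ij},\qquad|\tilde F'''|\le C\varepsilon^4Q_{ij}.$$
Since $W'''=W(\mu\tilde F'''+3\mu^2\tilde F'\tilde F''+\mu^3\tilde F'^3)$ and $|\mu|\le\beta$,
$$|W'''|\le C\varepsilon^4|\mu|\,WQ_{ij}. \tag{6}$$

Shifting $M_{ij}$ by $x$ changes $WQ_{ij}$ by a factor at most $e^{|x|}$. Indeed, the shift property and Step 2 bound the exponential rate by $|\mu|\alpha\theta+4\beta\alpha\theta+\alpha/\sigma\le1$.

For derivatives in $z$, (2) and (4) give
$$\Delta_zW=\mu W(\Lambda+R),\qquad|R|\le5\beta. \tag{7}$$

**Step 4: interpolation.** Take $X,G,g$ independent, and let $\tau>0$ be chosen below. Put $v(t)=\tau^2(1-t)$ if $\mu>0$, and $v(t)=\tau^2t$ if $\mu<0$. In both cases $\mu\dot v=-|\mu|\tau^2$. Define
$$I(t)=\mathbb E\,W\big(\sqrt t\,X+\sqrt{1-t}\,G,\ \sqrt{v(t)}\,g\big).$$
All integrands grow at most exponentially, so we may differentiate for $0<t<1$. Gaussian integration by parts gives
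$$\dot I=\frac12\sum_{ij}\mathbb E\big[t^{-1/2}X_{ij}\,\partial_{ij}W-\partial_{ij}^2W\big]+\frac{\dot v}2\,\mathbb E\Delta_zW .$$

Fix $i,j$, and let a subscript $0$ mean that $X_{ij}$ is replaced by $0$. Taylor-expand the summand around that point. The terms of order below three cancel in expectation, because $\mathbb EX_{ij}=0$ and $\mathbb EX_{ij}^2=1$. By (6) and the shift bound, the remainder is at most
$$C\varepsilon^4|\mu|\;\mathbb E\big[(|X_{ij}|+|X_{ij}|^3)e^{|X_{ij}|}\big]\;\mathbb E(WQ_{ij})_0 .$$
The first expectation is at most $C$. The shift bound also gives
$$\mathbb E[WQ_{ij}]\ge\mathbb Ee^{-|X_{ij}|}\;\mathbb E(WQ_{ij})_0\ge e^{-1}\,\mathbb E(WQ_{ij})_0 .$$
Summing over $i,j$ and using (7),
$$\dot I\le C_1\varepsilon^4|\mu|\,\mathbb E[W(\Lambda+\beta)]-\frac{\tau^2|\mu|}2\,\mathbb E[W(\Lambda-5\beta)],$$
where $C_1$ does not depend on $\tau$.

Choose $\tau^2=2C_1\varepsilon^4$. The terms containing $\Lambda$ cancel, leaving $\dot I\le6C_1\varepsilon^2n\,I$. Hence $I(1)\le e^{C\varepsilon^2n}I(0)$.

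**Step 5: conclusion.** We have $\mathbb E\|g\|_A\le C\sqrt n$. By (F1) and Jensen's inequality, both numbers $\mathbb Ee^{\pm\mu\tau\|g\|_A}$ lie between $e^{-C\varepsilon^2n}$ and $e^{C\varepsilon^2n}$. Also, $F$ is 1-Lipschitz in the Frobenius norm. So (5) and (F1) yield
$$\mathbb Ee^{\mu F(X)}\le e^{C\varepsilon^2n}\,\mathbb Ee^{\mu F(G)}\le\exp\big(\mu\mathbb EF(G)+C'\varepsilon^2n\big).$$
Apply Markov's inequality for both signs of $\mu$. ∎

## 5. A Gordon inequality for sub-Gaussian matrices

We treat two orientations together:
$$\text{(I)}\ \ (Y,\vartheta,\vartheta')=(X,\theta,\alpha),\qquad\qquad\text{(II)}\ \ (Y,\vartheta,\vartheta')=(X^\top,\alpha,\theta).$$
In each case write $Y:\mathbb R^d\to\mathbb R^{d'}$. Throughout this section, $0\le\nu\le1$, and $V\subset\nu B_2^{d'}\cap\vartheta'B_\infty$ is nonempty with $w(V)\le3\sqrt n$. Passing to its closed convex hull, we may assume that $V$ is compact and convex.

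**Lemma 5.** Let $s\in[0,1]$. Let $E\subset B_2^d\cap\vartheta B_\infty$ satisfy $w(E)\le3\sqrt n$ and $\big||x|-s\big|\le\varepsilon$ for all $x\in E$. For each fixed $y\in\mathbb R^{d'}$, it is likely that
$$\inf_{x\in E}h_V(Yx+y)\ge\mathbb Eh_V(y+sg')-\nu w(E)-C\varepsilon\sqrt n .$$

*Proof.* We may assume $E$ is compact. Put $m_0=\mathbb Eh_V(y+sg')-\nu w(E)$.

Let $\hat E\subset\operatorname{conv}E$ be compact, with $\big||x|-s\big|\le2\varepsilon$ on $\hat E$. The auxiliary value in (F3) for $\hat E$ is at least
$$h_V(y+sg')-2\varepsilon\sup_{v\in V}|\langle v,g'\rangle|-\nu\,h_E(-g)_+ .$$
So by (F1) and (F3), a standard Gaussian $d'\times d$ matrix $\Gamma$ satisfies
$$\mathbb P\Big(\min_{x\in\hat E}h_V(\Gamma x+y)\ge m_0-C\varepsilon\sqrt n\Big)\ge0.9. \tag{8}$$

*Orientation (II).* By (F2), choose an $\varepsilon$-net $(x_l)$ in $E$ of size at most $\exp(Cn/\varepsilon^2)$. Put $F(M)=\min_lh_V(M^\top x_l+y)$. By (8) with $\hat E=E$ and by (F1), $\mathbb EF(G)\ge m_0-C\varepsilon\sqrt n$. Proposition 4 transfers this bound to $F(X)$. Passing from the net to $E$ costs at most $\varepsilon\sup_{v\in V}|Xv|$, which is likely at most $C\varepsilon\sqrt n$ by (F4).

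*Orientation (I).* By (F2), write $E$ and $V$ as unions of compact pieces $E_k$ and $V_l$ of diameter at most $\varepsilon$. Let $u_l$ maximize $\langle\cdot,y\rangle$ on $V_l$, and put
$$F(M)=\min_k\max_l\min_{x\in\operatorname{conv}E_k}\langle u_l,Mx+y\rangle .$$
The infimum in the lemma is at least $F(X)$. Moreover, $-F$ has the form required in Proposition 4, with $A=-E$.

Let $\hat E=\bigcup_k\operatorname{conv}E_k$. The choice of $u_l$ and the minimax theorem on $\operatorname{conv}E_k\times V$ give
$$F(G)\ge\min_{x\in\hat E}h_V(Gx+y)-\varepsilon\sup_{x\in E}|Gx| .$$
By (8), (F4) and (F1), $\mathbb EF(G)\ge m_0-C\varepsilon\sqrt n$. Proposition 4 finishes the proof. ∎

Large coordinates do not behave universally. The next lemma bounds their effect from below.

**Lemma 6.** There is $\kappa=c/\sqrt{\log(2+d'/(\varepsilon^2n))}\le1$ such that, for fixed $x\in B_2^d$ and $s\in[0,1]$, it is likely that
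$$\mathbb E_{g'}h_V(Yx+sg')\ge\max(s,\kappa|x|)\,w(V)-C\varepsilon\sqrt n .$$
In orientation (I) with $V=B_2^n\cap\alpha B_\infty$, the first term on the right may be replaced by $\sqrt{n(s^2+|x|^2)}$.

*Proof.* Let $v(g)$ be a measurable maximizer of $\langle\cdot,g\rangle$ on $V$. The left side is at least
$$s\,w(V)+\langle\mathbb Ev(g),Yx\rangle .$$
The last term is centered with sub-Gaussian norm at most $C$. This proves the bound with $s$.

For the bound with $\kappa|x|$, assume $x\neq0$ and put $\xi=Yx/|x|$. By Jensen's inequality, the left side is at least $|x|h_V(\xi)$. The coordinates $\xi_i$ are independent, standardized and uniformly sub-Gaussian. So $a_i:=\mathbb E|\xi_i|\ge c_0(K)>0$.

Let $R=\sqrt{2\log(2+d'/(\varepsilon^2n))}$ and $\kappa=c_0/(2R)$. Let $\hat g$ be $g$ with its coordinates clipped to $[-R,R]$. We couple $\xi$ with $g$ as follows. Given $g$, draw the coordinates independently, the $i$th with density
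$$t\mapsto1+\frac{\kappa\hat g_i}{a_i}\big(\operatorname{sign}t-\mathbb E\operatorname{sign}\xi_i\big)$$
relative to the law of $\xi_i$. This density lies in $[0,2]$ and averages to $1$ over $g_i$. So $\xi$ has the correct law, and given $g$ it is uniformly sub-Gaussian with mean $\kappa\hat g$. It is therefore likely that
$$h_V(\xi)\ge\langle v(g),\xi\rangle\ge\kappa\big(h_V(g)-|g-\hat g|\big)-\varepsilon\sqrt n .$$
Since $\mathbb E|g-\hat g|^2\le d'e^{-R^2/2}\le\varepsilon^2n$, (F1) gives the claim.

For the last statement, assume $s^2+|x|^2>0$ and put $\xi=(Xx+sg')/\sqrt{s^2+|x|^2}$. Let $\hat\xi$ be $\xi$ clipped at level $\alpha\sqrt n\ge\varepsilon^{-2}$. By Bernstein's inequality, it is likely that
$$|\xi|\le(1+\varepsilon)\sqrt n,\qquad\langle\xi,\hat\xi\rangle\ge(1-2\varepsilon)n .$$
On this event $\hat\xi/((1+\varepsilon)\sqrt n)\in V$, so $h_V(\xi)\ge(1-3\varepsilon)\sqrt n$. By Markov's inequality, it is likely that this event has conditional probability at least $1-\varepsilon$ given $X$. Since $h_V\ge0$, the claim follows. ∎

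For $x\in B_2^d$, write $x=x^\sharp+x^\flat$, where $x^\sharp$ keeps the coordinates of absolute value greater than $\vartheta$. Then $x^\sharp$ has at most $\vartheta^{-2}$ nonzero entries, and $\|x^\sharp\|_1\le1/\vartheta$.

**Proposition 7.** Let $\Omega\subset B_2^d$, and let $\chi:\Omega\to(-\infty,3\sqrt n]$ satisfy
$$\mathbb E\sup_{x\in\Omega}\{\langle g,x\rangle-\chi(x)\}\le0. \tag{9}$$
Then it is likely that, for all $x\in\Omega$,
$$h_V(Yx)\ge\max\big(|x^\flat|,\kappa|x^\sharp|\big)\,w(V)-\nu\chi(x)-C\varepsilon\sqrt n .$$
In orientation (I) with $V=B_2^n\cap\alpha B_\infty$, the first term on the right may be replaced by $\sqrt n\,|x|$.

*Proof.* By (9), $\chi\ge0$ and $w(\Omega)\le3\sqrt n$. Divide $\Omega$ into classes indexed by $(J,x_0,s,\chi_0)$, such that within a class
$$\operatorname{supp}x^\sharp=J,\quad|x^\sharp-x_0|\le\varepsilon,\quad\big||x^\flat|-s\big|\le\varepsilon,\quad|\chi(x)-\chi_0|\le\varepsilon\sqrt n .$$
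Here $x_0$ ranges over an $\varepsilon$-net of the unit ball of $\mathbb R^J$, and $s,\chi_0$ range over grids.

In orientation (I), $|J|\le\varepsilon^4n/\log(ep)$. In orientation (II), $|J|\le\varepsilon^4n$ and $d=n$. In both cases the number of classes is at most
$$\exp\big(C\varepsilon^4n\log(1/\varepsilon)\big)\le e^{\varepsilon^3n}.$$

Fix a nonempty class, and let $E$ be its set of vectors $x^\flat$. This is an orthogonal projection of the class, so (9) gives $w(E)\le\min(3\sqrt n,\chi_0+\varepsilon\sqrt n)$.

The vector $Yx_0$ is independent of the columns of $Y$ outside $J$. Apply Lemma 5 conditionally with $y=Yx_0$, and then Lemma 6. It is likely that, throughout the class,
$$h_V(Yx^\flat+Yx_0)\ge\max(s,\kappa|x_0|)\,w(V)-\nu\chi_0-C\varepsilon\sqrt n .$$
By a union bound, it is likely that this holds for all classes at once.

It is also likely that $|\langle v,Y(x^\sharp-x_0)\rangle|\le C\varepsilon\sqrt n$ uniformly over $v\in V$ and all classes. In orientation (II), this is (F4) applied to $V$. In orientation (I), it is (F4) applied to the $\theta^{-2}$-sparse unit vectors, whose width is at most $C\theta^{-1}\sqrt{\log(ep)}\le\sqrt n$.

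Replacing $s,|x_0|,\chi_0$ by $|x^\flat|,|x^\sharp|,\chi(x)$ costs a further $C\varepsilon\sqrt n$. The last statement follows in the same way from the last statement of Lemma 6. ∎

**Proof of Theorem 2.** If $\varepsilon>\varepsilon_0$ or $w(T)>\sqrt n$, the claim is trivial for large $C$. Otherwise take $\alpha=\varepsilon^{-2}/\sqrt n$ and $\theta=\varepsilon^{-2}\sqrt{\log(ep)/n}$, which satisfy (1). Apply the last statement of Proposition 7 with $\Omega=T$, $\chi\equiv w(T)$ and $\nu=1$, and use $|Xa|\ge h_V(Xa)$. ∎

## 6. Proof of Theorem 1

In parts (a) and (c), put $S_i=N_i$. For a small $c_1=c_1(K)$, take $\varepsilon=c_1\gamma^2$ in (a) and (b), and $\varepsilon=c_1\gamma^2/\sqrt\ell$ in (c). Choose the constant in $\rho$ so that $(S_1,S_2)$ is $\varepsilon^{13}$-incoherent. With $L$ as in the definition, set
$$\alpha=\frac{L}{\varepsilon^4\sqrt n},\qquad\theta=\frac{\varepsilon^{11}}L,\qquad L'=2L\varepsilon^{-3}=2\varepsilon\alpha\sqrt n .$$
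Then (1) holds.

The coordinates of $g-\Pi_{S_1}g$ are 1-Lipschitz, and this vector has mean $-m(S_1)$. By (F1),
$$\mathbb E\|g-\Pi_{S_1}g\|_\infty\le\|m(S_1)\|_\infty+\sqrt{2\log(2p)}\le2\varepsilon^2\theta\sqrt n. \tag{10}$$
Similarly, each coordinate $Z$ of $\Pi_{S_2}g-m(S_2)$ has $\mathbb EZ^4\le16$, so $\mathbb E(|Z|-\varepsilon^{-3})_+^2\le16\varepsilon^6$. Since $L'\ge L+\varepsilon^{-3}$,
$$\mathbb E\operatorname{dist}(\Pi_{S_2}g,L'B_\infty)\le5\varepsilon^3\sqrt n. \tag{11}$$

### Parts (a) and (b)

Put $\eta_i=\eta(S_i)$ and $r^2=\mathbb E|\Pi_{S_2}g|^2$. The triangle inequality in $L^2$ gives
$$r\ge\sqrt n-\eta_2\ge\gamma\sqrt n/2\ge2\varepsilon\sqrt n .$$
The error $(\hat a,\hat b)=(\hat x-x^\star,\hat v-v^\star)$ satisfies
$$|X\hat a+\sqrt n\,\hat b|\le2\delta\sqrt n,\qquad h_{S_1}(\hat a)+\frac{\sqrt n}r\,h_{S_2}(\hat b)\le0. \tag{12}$$
In (a), the second inequality holds because $(\hat a,\hat b)\in T_1\times T_2$. In (b), it follows from optimality, the subgradient inequality and the choice of $\lambda$.

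**Step 1: dual vectors.** Let
$$U=B_2^n\cap\alpha B_\infty,\qquad V=(S_2/r)\cap(U+\varepsilon B_2),\qquad q=\Pi_{S_2}g .$$
By (F1) and (11), with probability at least $3/4$,
$$|g|\ge\sqrt n-C,\quad|g-q|\le\eta_2+C,\quad\big||q|-r\big|\le C,\quad\operatorname{dist}(q,L'B_\infty)\le C\varepsilon^3\sqrt n .$$
On this event, $q/r$ lies within $C\varepsilon^2$ of $\alpha B_\infty$, and its norm lies within $\varepsilon^2$ of $1$. So $q/r\in V$. Moreover,
$$2\langle g,q\rangle=|q|^2+\big(|g|^2-|g-q|^2\big)\ge2|q|\sqrt{|g|^2-|g-q|^2}.$$
Since $h_V(g)$ is concentrated, it follows that
$$w(V)^2\ge n-\eta_2^2-C\varepsilon^2n\ge\eta_1^2+\gamma n/2 .$$
Put $\omega=w(V)/\sqrt n\le1+\varepsilon$ and $\bar\eta=\eta_1/\sqrt n$. Then
$$\omega^2\ge\gamma/2,\qquad\omega(\omega-\bar\eta)\ge\gamma/4,\qquad\omega-\bar\eta\ge\gamma/5. \tag{13}$$

Define the positively homogeneous functions
$$\Psi(a)=\frac{h_V(-Xa)+h_{S_1}(a)}{\sqrt n},\qquad\mathcal N(a)=\max\Big(|a|,\frac{h_{S_1}(a)}{\sqrt n}\Big).$$
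For $u\in V$, (12) gives
$$\langle u,-X\hat a\rangle+h_{S_1}(\hat a)\le-\langle u,X\hat a+\sqrt n\,\hat b\rangle\le3\delta\sqrt n .$$
Thus $\Psi(\hat a)\le3\delta$ and $\mathcal N(\hat a)<\infty$. We will bound $\Psi$ from below on $\Omega=\{\mathcal N=1\}$. If $\Omega$ is empty, then $\hat a=0$ and (12) finishes the proof.

**Step 2: applying Proposition 7.** For $a\in\Omega$,
$$\langle g,a\rangle\le h_{S_1}(a)+|g-\Pi_{S_1}g|\,|a^\flat|+\theta^{-1}\|g-\Pi_{S_1}g\|_\infty .$$
By (F1) and (10), condition (9) holds with
$$\chi(a)=h_{S_1}(a)+\eta_1|a^\flat|+\varepsilon\sqrt n\le3\sqrt n .$$
In particular $w(\Omega)\le3\sqrt n$, so by (F4) it is likely that
$$\sup_{a\in\Omega}|Xa|\le C\sqrt n. \tag{14}$$

Apply Proposition 7 in orientation (I) to the matrix $-X$ and the set $\Pi_U(V)$, with $\nu=1$. Replacing $\Pi_U(V)$ by $V$ costs $C\varepsilon\sqrt n$, by (14). So it is likely that, on $\Omega$,
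$$\Psi(a)\ge\max\big(|a^\flat|,\kappa|a^\sharp|\big)(\omega-\bar\eta)-C\varepsilon, \tag{15}$$
where $\kappa=c/\sqrt{\log(2+\varepsilon^{-2})}$.

Next let $u_0$ be the point of least norm in the convex set $V$. Every $u\in V$ satisfies $|u-u_0|^2\le(1+\varepsilon)^2-|u_0|^2$. Hence $\omega^2\le(1+\varepsilon)^2-|u_0|^2$, which gives $|u_0|\le1-\omega^2/2+2\varepsilon$.

Apply Proposition 7 again, now to the singleton $\{\Pi_Uu_0\}$, with $\nu=|\Pi_Uu_0|\le\min(1,|u_0|)$. It is likely that every $a\in\Omega$ with $h_{S_1}(a)=\sqrt n$ satisfies
$$\Psi(a)\ge1-\nu(1+\bar\eta|a^\flat|)-C\varepsilon\ge\omega^2/2-\omega|a^\flat|-C\varepsilon. \tag{16}$$

**Step 3: conclusion.** Each $a\in\Omega$ falls under one of three cases. We use (13) in each.

- If $|a|=1$, then (15) gives $\Psi(a)\ge\kappa\gamma/10-C\varepsilon$.
- If $|a^\flat|\ge\omega/4$, then (15) gives $\Psi(a)\ge\gamma/16-C\varepsilon$.
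- Otherwise $h_{S_1}(a)=\sqrt n$ and $|a^\flat|<\omega/4$, and (16) gives $\Psi(a)\ge\gamma/8-C\varepsilon$.

We have $\varepsilon/\kappa\le C\sqrt\varepsilon=C\sqrt{c_1}\,\gamma$. So for small $c_1$, $\Psi\ge\kappa\gamma/32$ on $\Omega$. By homogeneity,
$$|\hat a|\le\mathcal N(\hat a)\le96\,\delta/(\kappa\gamma).$$
By (12) and (14), $|\hat b|\le2\delta+C\mathcal N(\hat a)$. Finally, $1/\kappa\le C\sqrt{\log(2/\gamma)}$, and none of the events used depends on $z$. This proves (a) and (b). ∎

### Part (c)

By Moreau's decomposition, $D:=n-D_2=\mathbb E|\Pi_{N_2}g|^2$. By hypothesis, $D_1\ge D+\gamma n$.

Let $V_0=\overline{T_1}\cap B_2\cap\theta B_\infty$. The vector $q=g-\Pi_{N_1}g$ lies in $\overline{T_1}$ and satisfies $\langle g,q\rangle=|q|^2$. By (F1) and (10), with probability at least $3/4$,
$$|q|\ge\sqrt{D_1}-C\ge\sqrt{\gamma n}/2,\qquad\|q\|_\infty\le C\varepsilon^2\theta\sqrt n .$$
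On this event $q/|q|\in V_0$. Therefore
$$w(V_0)\ge\sqrt{D_1}-C\ge\sqrt D+\gamma\sqrt n/3 .$$
Choose $t\in(0,1]$ so that $V=tV_0$ has width exactly $\sqrt D+\gamma\sqrt n/3$.

Let $\Omega$ be the set of unit vectors in $N_2$. For $u\in\Omega$, split at level $\alpha$, we have
$$\langle g,u\rangle\le\langle\Pi_{N_2}g,u\rangle\le|\Pi_{N_2}g|\,|u^\flat|+L'/\alpha+\operatorname{dist}(\Pi_{N_2}g,L'B_\infty).$$
By (F1) and (11), condition (9) holds with $\chi(u)=\sqrt D\,|u^\flat|+3\varepsilon\sqrt n$. Apply Proposition 7 in orientation (II) with $\nu=1$. It is likely that
$$h_V(X^\top u)\ge(\kappa\gamma/6-C\varepsilon)\sqrt n\qquad\text{for all }u\in\Omega .$$
Now $d'=p$, so
$$\varepsilon/\kappa\le C\varepsilon\sqrt{\ell+2\log(1/\varepsilon)}\le C\sqrt{c_1}\,\gamma .$$
For small $c_1$ the lower bound is positive. Since $V\subset\overline{T_1}$, no nonzero $u\in N_2$ has $X^\top u\in N_1$.

This says that the convex cone $\Phi T_1+T_2$ has polar $\{0\}$. It is therefore dense in $\mathbb R^n$, and being convex, it equals $\mathbb R^n$.

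Choose $a_0$ with $f_1(x^\star+a_0)<f_1(x^\star)$. Write $-\Phi a_0=\Phi a+b$ with $a\in T_1$ and $b\in T_2$. By convexity, for small $t>0$ the pair
$$(x,v)=\big(x^\star+t(a+a_0),\ v^\star+tb\big)$$
has the required properties. ∎

## 7. The incoherence condition

### 7.1 Standard regularizers

Suppose that a subdifferential has the form $\partial f=u+W$, where $u\ne0$ and $W=-W\subset u^\perp$. This covers the $\ell_1$, $\ell_1/\ell_2$ and nuclear norms at nonzero points. Let $S$ be the normal cone or a positive multiple of $\partial f$.

The orthogonal map that fixes $u$ and negates $u^\perp$ preserves $S$, so it fixes $m(S)$. Also $|m(S)|=|\mathbb E(\Pi_Sg-g)|\le\eta(S)$. Hence
$$m(S)=\tau u,\qquad|\tau|\le\eta(S)/|u|. \tag{17}$$

**Proof of Corollary 3.** For an $s$-sparse vector in $\mathbb R^d$, the $\ell_1$ normal cone $N$ satisfies [1, Section II]
$$\eta(N)^2\le2s\log(d/s)+3s/2. \tag{18}$$
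Here $u$ is the sign vector, so (17) gives $\tau^2\le2\log(d/s)+3/2$. For the signal, this yields $\|m(N_1)\|_\infty\le\sqrt{2\log(ep)}$.

For the corruption, the same inequality gives $s\le ne^{3/4-\tau^2/2}$, so
$$|m(N_2)|^2=\tau^2s\le n\tau^2e^{3/4-\tau^2/2}.$$
Given $\rho'\in(0,1)$, take $L=C\sqrt{\log(2/\rho')}$. Then either $|\tau|\le L$ or $|m(N_2)|\le\rho'\sqrt n$. If $v^\star=0$, then $N_2=\mathbb R^n$ and $m(N_2)=0$.

So in all cases the pair is $\rho'$-incoherent once
$$C\log(2/\rho')\log(ep)\le\rho'^2n .$$
For (a), take $\rho'=\rho$. For (c), take $\rho'=\rho\ell^{-13/2}$ and use $\ell\le2\log(ep)$. ∎

The other examples of [1] can be checked in the same way. Keep the $\ell_1$ norm on the corruption, and assume $\log(ep)\le c'n$ and $D_1\le n$.

- For a binary signal with the $\ell_\infty$ norm, $N_1$ is an orthant. So $\|m(N_1)\|_\infty\le1$, and the incoherence hypothesis of (a) holds.
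- For a signal of rank $k$ with the nuclear norm, or with $k$ active blocks with the $\ell_1/\ell_2$ norm, (17) gives $\|m(N_1)\|_\infty\le\|u\|_\infty\sqrt{n/k}$, where $\|u\|_\infty\le1$. So the hypothesis holds once $k$ exceeds a constant depending on $\gamma$ and $K$.

### 7.2 The condition cannot be dropped

Fix a small $q>0$. Let the entries of $X$ equal $\pm q^{-1/2}$ with probability $q/2$ each, and $0$ otherwise. In each example below, $D_1+D_2$ is well below $n$. Yet, with probability tending to one as $n\to\infty$, there is a nonzero $(a,b)\in T_1\times T_2$ with $\Phi a+b=0$. So the true pair is not the unique solution of (C), even without noise.

**(i) Large dimension.** Use $\ell_1$ norms, with $x^\star=e_1$ and $v^\star=0$. Put
$$H=2q\log(2/q)-\log(1-q),\qquad p=\lceil e^{2Hn}\rceil .$$
By (18), $D_1+D_2\le5Hn$ for large $n$, and $H\to0$ as $q\to0$.

With probability tending to one, the first column has at most $2qn$ nonzero entries. Each other column then equals it with probability at least $e^{-Hn}$. So some column $j\ne1$ does, with probability tending to one. Take $a=e_j-e_1$ and $b=0$.

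**(ii) A coherent signal.** Let $p=9n+1$ and write $x=(x_1,x')$. Take
$$f_1(x)=|x_1|+\tfrac12q^{-1/4}|x'|,\qquad x^\star=e_1 .$$
Then $T_1=\{a:|a'|\le-2q^{1/4}a_1\}$, so $\sqrt{D_1}\le1+6q^{1/4}\sqrt n$. Let $f_2$ be the $\ell_1$ norm, and let $v^\star$ have $s=\lceil\sqrt q\,n\rceil$ nonzero entries. By (18), $(D_1+D_2)/n$ is arbitrarily small for small $q$ and large $n$.

Write $X=[\xi,X']$. With probability tending to one, $\|\xi\|_1\le2\sqrt q\,n$, and the least singular value of $X'$ is at least $\sqrt n$, since it is $(2+o(1))\sqrt n$ by the Bai–Yin law [12].

Put $u=(\|\xi\|_1/s)\operatorname{sign}v^\star$. Then $\xi-u\in T_2$ and $|u|\le2q^{1/4}\sqrt n$. Solve $X'a'=u$ with $|a'|\le2q^{1/4}$, and take $a=(-1,a')$ and $b=(\xi-u)/\sqrt n$.

**(iii) A coherent corruption.** Let $f_2(v)=|v_1|+|v'|$ and $v^\star=e_1$. Then $T_2=\{b:|b'|\le-b_1\}$ and $D_2=n/2$. Let $p=4n$, let $f_1$ be the $\ell_1$ norm, and let $x^\star$ have $s=\lceil qp\rceil$ nonzero entries. By (18), $D_1+D_2\le0.51n$ for small $q$ and large $n$.

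Let $\xi$ be the first row of $X$, and let $k$ be its number of nonzero entries. Then
$$a=\operatorname{sign}\xi-(k/s)\operatorname{sign}x^\star\in T_1 .$$
By the law of large numbers, $\langle\xi,a\rangle=(4+o(1))\sqrt q\,n$ and $|a|^2=(8+o(1))qn$. The other rows are independent of $a$, so the remaining coordinates of $Xa$ have norm $(\sqrt8+o(1))\sqrt q\,n$. Hence $b=-\Phi a\in T_2$.
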